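\documentclass[leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\elle}{\mathrm{L}}
\newcommand{\con}{\mathscr{C}}
\newcommand{\fcon}{\mathscr{FC}}
\newcommand{\HS}{\mathcal{H}_2}
\newcommand{\En}{\mathcal{E}_\lambda}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[A short proof of maximal Sobolev regularity]{A short proof of maximal Sobolev regularity for Gaussian measures with a log-concave weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


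\begin{abstract}
Consider a measure $\nu=e^{-U}\mu$ on a separable Banach space $X$, where $\mu$ is Gaussian and $U$ is convex, and the generator $L_\nu$ of its Dirichlet form along the Cameron--Martin space. Cappa and Ferrari proved that the resolvent of $L_\nu$ maps $\elle^2(X,\nu)$ into $W^{2,2}(X,\nu)$. We give a short, self-contained proof by duality. The theorem is reduced to one inequality for a cylindrical test function, whose left hand side is monotone in the measure. It is therefore enough to check the inequality for explicit smooth minorants of $U$ in finitely many variables. No Sobolev regularity of $U$ is needed, and the constant in the Hessian estimate is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\mu$ is a non-degenerate centered Gaussian measure on a separable Banach space $X$, and $(H,\gen{\cdot,\cdot}_H)$ is its Cameron--Martin space. Given a convex function $U$ on $X$, we put $\nu=e^{-U}\mu$ and consider the equation
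\begin{equation}\label{problem}
\lambda u-L_\nu u=f,\qquad \lambda>0,\quad f\in\elle^2(X,\nu),
\end{equation}
in which $L_\nu$ is the generator of the form $\int_X\gen{\nabla_Hu,\nabla_H\varphi}_H\,d\nu$. The spaces $W^{1,2}(X,\nu)$ and $W^{2,2}(X,\nu)$ are the completions of the space $\fcon_b^\infty(X)$ of smooth cylindrical functions in the Sobolev norms (see Section \ref{sec:prelim}). A \emph{weak solution} of \eqref{problem} is a function $u\in W^{1,2}(X,\nu)$ such that
\[
\En(u,\varphi):=\int_X\bigl(\lambda u\varphi+\gen{\nabla_Hu,\nabla_H\varphi}_H\bigr)\,d\nu=\int_Xf\varphi\,d\nu
\qquad\text{for all }\varphi\in\fcon_b^\infty(X).
\]

For the $W^{2,2}$ regularity of weak solutions in $\R^n$ we refer to \cite{DPL04}, and for related equations in Hilbert spaces to \cite{DPL14,DPL15}. In the present setting it is due to Cappa and Ferrari \cite[Theorem 1.2]{CF16}. Their proof approximates $U$ three times: by Moreau--Yosida envelopes along $H$, by conditional expectations, and by mollification. The resulting equations are solved through global Schauder estimates for operators with unbounded coefficients. The limits are then taken with the help of a Bernstein gradient bound, the Lumer--Phillips theorem and weak compactness. The later papers \cite{CF18,ACF17} build on that proof. Our purpose is to prove the theorem without these tools, under the following assumption.

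\begin{hyp}\label{hyp}
$U:X\to\R\cup\{+\infty\}$ is convex and lower semicontinuous, and $\mu(\{U<+\infty\})>0$.
\end{hyp}

\noindent
This is weaker than the assumption of \cite{CF16}, where $U$ is real valued, convex, continuous and in $W^{1,t}(X,\mu)$ for some $t>3$.

\begin{thm}\label{main}
Assume Hypothesis \ref{hyp}. For all $\lambda>0$ and $f\in\elle^2(X,\nu)$ there is exactly one weak solution $u$ of \eqref{problem}. It belongs to $W^{2,2}(X,\nu)$, and
\begin{equation}\label{estimate}
\norm{u}_\lambda^2:=\int_X\Bigl(\lambda^2u^2+(2\lambda+1)\abs{\nabla_Hu}_H^2+\norm{\nabla_H^2u}_{\HS}^2\Bigr)\,d\nu\leq\int_Xf^2\,d\nu,
\end{equation}
where $\norm{\cdot}_{\HS}$ is the Hilbert--Schmidt norm. In particular each of
\[
\lambda\norm{u}_{\elle^2(X,\nu)},\qquad
\sqrt{\lambda}\,\norm{\nabla_Hu}_{\elle^2(X,\nu;H)},\qquad
\norm{\nabla_H^2u}_{\elle^2(X,\nu;\HS)}
\]
is at most $\norm{f}_{\elle^2(X,\nu)}$.
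\end{thm}

\noindent
These are the three estimates of \cite{CF16}, with $1$ in place of $\sqrt2$ in the last one. The gain comes only from keeping terms that are discarded there.

We estimate test functions instead of solutions. By the Riesz representation theorem, it suffices to show that the functional $\En(\cdot,\varphi)$ on $(W^{2,2}(X,\nu),\norm{\cdot}_\lambda)$ has norm at least $\norm{\varphi}_{\elle^2(X,\nu)}$, for each $\varphi\in\fcon_b^\infty(X)$. The main observation is that, after completing squares, this becomes an inequality whose left hand side increases with $\nu$ and whose right hand side is the integral of a fixed bounded function (Proposition \ref{key}). So $U$ may be replaced by smooth cylindrical convex minorants that converge to it merely pointwise. No control of their derivatives is required, and no sequence of solutions has to converge.

The individual ingredients are known. Combining an integral identity of Bochner type with duality is H\"ormander's $\elle^2$ method \cite{Hor65}, and our last step is the argument of Lions' representation theorem \cite[Chapter III]{Lio61}. Proposition \ref{key} is a resolvent analogue of the $H^{-1}$ variance inequality in $\R^n$ of Klartag \cite[Lemma 1]{Kla09} and of Barthe and Klartag \cite[Proposition 10]{BK20}. The latter authors also reduce to smooth densities and then use the Bochner formula together with a density lemma. In infinite dimension the closest argument is that of Cappa \cite{Cap16} for the Ornstein--Uhlenbeck operator on an open convex set. There the set is approximated from outside by the cylindrical sets of \cite{LMP15}, and a weak limit of solutions of finite dimensional Neumann problems is taken.

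Section \ref{sec:prelim} sets up the Sobolev spaces. Section \ref{sec:approx} defines the minorants of $U$, and Section \ref{sec:finite} proves the two facts in $\R^n$ that we need. Theorem \ref{main} is proved in Section \ref{sec:infinite}, and Section \ref{sec:examples} contains two examples.

\section{Notations and preliminaries}\label{sec:prelim}

We use only basic facts on Gaussian measures, for which see \cite[Chapters 2 and 3]{Bog98}. The standard Gaussian measure on $\R^n$ is denoted by $\gamma_n$. The covariance operator $R_\mu$ maps $X^*$ onto a dense subspace of the separable Hilbert space $H$, and
\[
x^*(h)=\gen{R_\mu x^*,h}_H,\qquad \gen{R_\mu x^*,R_\mu y^*}_H=\int_Xx^*y^*\,d\mu
\]
for $x^*,y^*\in X^*$ and $h\in H$.

By a \emph{coordinate map} we mean a map $P=(x_1^*,\ldots,x_n^*):X\to\R^n$ whose components lie in $X^*$ and are orthonormal in $\elle^2(X,\mu)$. Then $\mu\circ P^{-1}=\gamma_n$, and the vectors $e_i=R_\mu x_i^*$ are orthonormal in $H$. Since $\mu$ is non-degenerate, the Gram--Schmidt procedure shows that any finitely many elements of $X^*$ are linear functions of a single coordinate map. Thus $\fcon_b^\infty(X)$ consists of the functions $v=w\circ P$, where $P$ is a coordinate map and $w\in\con_b^\infty(\R^n)$, that is, $w$ is bounded together with all its derivatives. The gradient and the Hessian of $v$ along $H$ are
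\begin{equation}\label{coordinates}
\nabla_Hv=\sum_{i=1}^n(D_iw\circ P)\,e_i,\qquad
\nabla_H^2v=\sum_{i,j=1}^n(D_{ij}w\circ P)\,e_i\otimes e_j.
\end{equation}
The Hessian takes values in the space $\HS$ of Hilbert--Schmidt operators on $H$.

From now on Hypothesis \ref{hyp} is in force. By the Hahn--Banach theorem, a convex lower semicontinuous function with values in $\R\cup\{+\infty\}$ is the pointwise supremum of its continuous affine minorants $\ell$ (see \cite[Chapter I, Proposition 3.1]{ET76}). So the open sets $\{(x,r):r<\ell(x)\}$ cover $\{(x,r):r<U(x)\}$. Countably many of them suffice, because $X\times\R$ is a separable metric space. Hence
\begin{equation}\label{sup}
U=\sup_{j\geq1}\ell_j,\qquad \ell_j:X\to\R\text{ continuous and affine}.
\end{equation}
As $\ell_1$ is a Gaussian random variable, $e^{-\ell_1}\in\elle^1(X,\mu)$, and so $\nu$ is finite.

The next proposition serves only to show that the Sobolev spaces are well defined under Hypothesis \ref{hyp}. Its proof is the usual restriction to lines, as in \cite{AR90}. For closability with respect to general log-concave measures, which is harder, see \cite{AGSS26}.

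\begin{pro}\label{closable}
The operators $\nabla_H$ and $(\nabla_H,\nabla_H^2)$, with domain $\fcon_b^\infty(X)$, are closable in $\elle^2(X,\nu)$.
\end{pro}

\begin{proof}
Let $h=R_\mu x^*$ be a unit vector and write $\partial_h\varphi=\gen{\nabla_H\varphi,h}_H$. Suppose that $\varphi_k\in\fcon_b^\infty(X)$, and that $\varphi_k\to0$ and $\partial_h\varphi_k\to F$ in $\elle^2(X,\nu)$. We show that $F=0$.

Under $\mu$ the variables $s=x^*(x)$ and $y=x-sh$ are independent, and $s$ has law $\gamma_1$. By Fubini's theorem, along a subsequence, both convergences hold in $\elle^2(\R,e^{-U(y+sh)}\gamma_1(ds))$ on the line $y+\R h$, for almost every $y$. By convexity, $U(y+sh)$ is bounded above on each compact subinterval $J$ of the interval $\{s:U(y+sh)<+\infty\}$. So both convergences hold in $\elle^2(J,ds)$, where $F(y+sh)$ is thus the weak derivative of $0$. Hence $F=0$ $\nu$-a.e.

Letting $h$ run through an orthonormal basis of $H$ contained in $R_\mu(X^*)$, we obtain the closability of $\nabla_H$. Applying this to the functions $\partial_h\varphi_k\in\fcon_b^\infty(X)$ gives the closability of $(\nabla_H,\nabla_H^2)$.
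\end{proof}

\begin{defn}
As in \cite{CF16}, $W^{1,2}(X,\nu)$ and $W^{2,2}(X,\nu)$ are the domains of the closures of these two operators.
\end{defn}

\noindent
Then $W^{2,2}(X,\nu)\subseteq W^{1,2}(X,\nu)$, and $W^{2,2}(X,\nu)$ is a Hilbert space for the norm $\norm{\cdot}_\lambda$ of \eqref{estimate}. We write $\gen{\cdot,\cdot}_\lambda$ for its inner product.

\section{Cylindrical approximations from below}\label{sec:approx}

We apply the familiar log-sum-exp smoothing of a maximum to \eqref{sup}, and set
\[
U_k=\frac1k\log\Bigl(\frac1k\sum_{j=1}^ke^{k\ell_j}\Bigr),\qquad \nu_k=e^{-U_k}\mu,\qquad k\geq1.
\]
This is a smooth function of $\ell_1,\ldots,\ell_k$, and a convex one by H\"older's inequality.

\begin{pro}\label{approx}
The measures $\nu_k$ are finite, $\nu\leq\nu_k$, and $\int_Xg\,d\nu_k\to\int_Xg\,d\nu$ for every bounded Borel function $g$.
\end{pro}

\begin{proof}
A sum of $k$ positive terms lies between the largest term and $k$ times that term, so
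\[
\max_{j\leq k}\ell_j-\frac{\log k}{k}\leq U_k\leq\max_{j\leq k}\ell_j\leq U.
\]
Hence $U_k\to U$ pointwise and $e^{-U}\leq e^{-U_k}\leq e^{1-\ell_1}\in\elle^1(X,\mu)$. The last claim follows by dominated convergence.
\end{proof}

\section{Finite dimensional results}\label{sec:finite}

Let $V\in\con^\infty(\R^n)$ be convex, and put
\[
m=e^{-V}\gamma_n,\qquad b(\xi)=\nabla V(\xi)+\xi,\qquad Lw=\Delta w-\gen{b,\nabla w}.
\]
Integration by parts gives
\begin{equation}\label{parts}
\int g\,Lw\,dm=-\int\gen{\nabla g,\nabla w}\,dm,\qquad w\in\con_c^\infty(\R^n),\quad g\in W^{1,2}_{\mathrm{loc}}(\R^n).
\end{equation}
We need the integrated Bochner formula and the essential self-adjointness of $L$ on $\con_c^\infty(\R^n)$. Both are classical, as are the proofs below; compare \cite{Str83}, \cite[Lemma 3]{CFM04} and \cite[Chapter 3]{BGL14}.

\begin{pro}\label{bochner}
For every $w\in\con_c^\infty(\R^n)$,
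\[
\int(Lw)^2\,dm\geq\int\Bigl(\abs{\nabla w}^2+\sum_{i,j=1}^n(D_{ij}w)^2\Bigr)\,dm.
\]
\end{pro}

\begin{proof}
We have $D_iLw=LD_iw-D_iw-\sum_jD_{ij}V\,D_jw$. Using \eqref{parts} twice,
\begin{align*}
\int(Lw)^2\,dm&=-\sum_i\int D_iw\,D_iLw\,dm\\
&=\int\Bigl(\sum_i\abs{\nabla D_iw}^2+\abs{\nabla w}^2+\gen{D^2V\,\nabla w,\nabla w}\Bigr)\,dm.
\end{align*}
The last term is nonnegative because $V$ is convex.
\end{proof}

\begin{pro}\label{dense}
For $\lambda>0$, the space $(\lambda-L)\con_c^\infty(\R^n)$ is dense in $\elle^2(\R^n,m)$.
\end{pro}

\begin{proof}
Let $g\in\elle^2(\R^n,m)$ be orthogonal to this space, and let $\chi\in\con_c^\infty(\R^n)$. Write $G=g\rho$, where $\rho$ is the smooth positive Lebesgue density of $m$. The orthogonality of $g$ to $(\lambda-L)(\chi w)$, for all $w\in\con_c^\infty(\R^n)$, says that
\[
(\lambda-\Delta)(\chi G)=G\,L\chi+\diver\bigl(G(\chi b-2\nabla\chi)\bigr)
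\]
as distributions. Both $G\,L\chi$ and $G(\chi b-2\nabla\chi)$ are square integrable for the Lebesgue measure, so the Fourier transform gives $\chi G\in W^{1,2}(\R^n)$. Thus $g\in W^{1,2}_{\mathrm{loc}}(\R^n)$.

By \eqref{parts}, $\int(\lambda gw+\gen{\nabla g,\nabla w})\,dm=0$ for $w\in\con_c^\infty(\R^n)$, and by mollification also for $w=\chi^2g$. Since $\gen{\nabla g,\nabla(\chi^2g)}=\abs{\nabla(\chi g)}^2-g^2\abs{\nabla\chi}^2$, it follows that
\[
\lambda\int\chi^2g^2\,dm\leq\int\abs{\nabla\chi}^2g^2\,dm.
\]
Take $\chi$ with $\chi(0)=1$, replace it by $\chi(\cdot/R)$, and let $R\to+\infty$. This gives $g=0$.
\end{proof}

\section{Passing to infinite dimension}\label{sec:infinite}

Fix $\lambda>0$. For $v,\varphi\in\fcon_b^\infty(X)$ consider the nonnegative function
\[
Q(v,\varphi)=(\lambda v-\varphi)^2+\abs{\nabla_Hv-\nabla_H\varphi}_H^2+2\lambda\abs{\nabla_Hv}_H^2+\norm{\nabla_H^2v}_{\HS}^2.
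\]

\begin{pro}\label{key}
For every $\varphi\in\fcon_b^\infty(X)$,
\[
\inf_{v\in\fcon_b^\infty(X)}\int_XQ(v,\varphi)\,d\nu\leq\int_X\abs{\nabla_H\varphi}_H^2\,d\nu.
\]
\end{pro}

\begin{proof}
Fix $k$. Choose a coordinate map $P:X\to\R^n$ such that $\varphi=\psi\circ P$ with $\psi\in\con_b^\infty(\R^n)$, and such that $\ell_1,\ldots,\ell_k$ are affine functions of $P$. Then $U_k=V\circ P$ with $V$ smooth and convex, and $\nu_k\circ P^{-1}$ is the measure $m$ of Section \ref{sec:finite}. Let $w\in\con_c^\infty(\R^n)$ and $v=w\circ P$. We expand the square using \eqref{parts}, and then apply Proposition \ref{bochner} and \eqref{coordinates}:
\begin{align*}
\int(\lambda w-Lw-\psi)^2\,dm
&=\int\Bigl((\lambda w-\psi)^2+2\gen{\lambda\nabla w-\nabla\psi,\nabla w}+(Lw)^2\Bigr)\,dm\\
&\geq\int_X\bigl(Q(v,\varphi)-\abs{\nabla_H\varphi}_H^2\bigr)\,d\nu_k.
\end{align*}
Since $\psi\in\elle^2(\R^n,m)$, the infimum over $w$ of the left hand side is $0$, by Proposition \ref{dense}. As $Q\geq0$ and $\nu\leq\nu_k$, we conclude that
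\[
\inf_{v\in\fcon_b^\infty(X)}\int_XQ(v,\varphi)\,d\nu
\leq\inf_{v\in\fcon_b^\infty(X)}\int_XQ(v,\varphi)\,d\nu_k
\leq\int_X\abs{\nabla_H\varphi}_H^2\,d\nu_k.
\]
Now let $k\to+\infty$ and use Proposition \ref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\varphi\in\fcon_b^\infty(X)$ the functional $\En(\cdot,\varphi)$ is continuous on $W^{2,2}(X,\nu)$. So there is a linear map $T:\fcon_b^\infty(X)\to W^{2,2}(X,\nu)$ with
\[
\En(v,\varphi)=\gen{v,T\varphi}_\lambda\qquad\text{for all }v\in W^{2,2}(X,\nu).
\]
Expanding the squares in $Q$, we find for $v\in\fcon_b^\infty(X)$
\begin{align*}
\int_X\bigl(Q(v,\varphi)-\abs{\nabla_H\varphi}_H^2\bigr)\,d\nu
&=\norm{v}_\lambda^2-2\gen{v,T\varphi}_\lambda+\norm{\varphi}_{\elle^2(X,\nu)}^2\\
&\geq\norm{\varphi}_{\elle^2(X,\nu)}^2-\norm{T\varphi}_\lambda^2.
\end{align*}
By Proposition \ref{key} the infimum over $v$ of the left hand side is at most $0$. Hence
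\[
\norm{\varphi}_{\elle^2(X,\nu)}\leq\norm{T\varphi}_\lambda\qquad\text{for all }\varphi\in\fcon_b^\infty(X).
\]
Consequently $T\varphi\mapsto\int_Xf\varphi\,d\nu$ is a well defined linear functional on the range of $T$, of norm at most $\norm{f}_{\elle^2(X,\nu)}$. The Riesz theorem, applied in the closure of this range, provides $u\in W^{2,2}(X,\nu)$ with $\norm{u}_\lambda\leq\norm{f}_{\elle^2(X,\nu)}$ and
\[
\int_Xf\varphi\,d\nu=\gen{u,T\varphi}_\lambda=\En(u,\varphi)\qquad\text{for all }\varphi\in\fcon_b^\infty(X).
\]
So $u$ is a weak solution and satisfies \eqref{estimate}.

Finally, the difference $z$ of two weak solutions satisfies $\En(z,\varphi)=0$ for all $\varphi$ in the dense subspace $\fcon_b^\infty(X)$ of $W^{1,2}(X,\nu)$. Therefore $\En(z,z)=0$, and $z=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The constant weight}
Let $U=0$ and let $x^*\in X^*$ have variance $1$. Take $u=p_j\circ x^*$, where $p_j$ is the Hermite polynomial of degree $j$, normalized in $\elle^2(\R,\gamma_1)$. Then $u$ solves \eqref{problem} with $f=(\lambda+j)u$, and
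\[
\int_X\abs{\nabla_Hu}_H^2\,d\mu=j,\qquad\int_X\norm{\nabla_H^2u}_{\HS}^2\,d\mu=j(j-1).
\]
So \eqref{estimate} is an equality. Letting $j\to+\infty$ shows that, for each $\lambda>0$, the constant $1$ in the Hessian estimate cannot be lowered.

\subsection{A weight carried by a convex set}
Let $\Omega\subseteq X$ be closed and convex with $\mu(\Omega)>0$, and let $U_0:X\to\R\cup\{+\infty\}$ be convex, lower semicontinuous and finite $\mu$-a.e. The function $U$ equal to $U_0$ on $\Omega$ and to $+\infty$ elsewhere satisfies Hypothesis \ref{hyp}. Its Sobolev spaces are the spaces $W^{1,2}(\Omega,e^{-U_0}\mu)$ and $W^{2,2}(\Omega,e^{-U_0}\mu)$ of \cite{CF18}, and \eqref{problem} is the weak Neumann problem in $\Omega$. Thus Theorem \ref{main} also contains the regularity theorem \cite[Theorem 1.3]{CF18}, with no assumption on the boundary of $\Omega$.

\end{document}
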